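\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\del}{\partial}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\CExt}{\mathsf{CExt}}
\newcommand{\CRes}{\mathsf{CRes}}
\DeclareMathOperator{\Centr}{Centr}
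\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Central extensions and cohomology via d\'ecalage]{Higher central extensions and cohomology\\ via d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semi-abelian category, higher central extension, torsor, d\'ecalage, cohomology}
\subjclass[2020]{18E13, 18E50, 18G50, 18N50}

\begin{abstract}
We give a short proof of the theorem of Rodelo and Van der Linden that, in a semi-abelian category, the $n$-fold central extensions of an object $Z$ by an abelian object $A$ are classified by the cohomology group $\HH^{n+1}(Z,A)$. The main step computes the higher commutator of a simplicial resolution from its d\'ecalage. The argument needs neither the commutator condition nor the projective objects assumed in the original theorem.
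\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The purpose of this article is to explain by a short argument why cohomology with trivial coefficients classifies higher central extensions. The classification is due to Rodelo and Van der Linden~\cite{RVdL}. Our proof of it rests on one observation: the cube underlying a simplicial resolution is a quotient of a cube built from split epimorphisms, and for such a cube centrality is easy to decide.

\subsection*{Cohomology and centrality}
The classical description of the second cohomology of a group in terms of central extensions holds in semi-abelian categories~\cite{Gran-VdL}, and there is a similar description of third cohomology~\cite{RVdL-third} in terms of Janelidze's double central extensions~\cite{Janelidze}. In an arbitrary degree $n\geq 1$ two objects are to be compared. The first is the set $\Centr^{n}(Z,A)$ of connected components of the category of $n$-fold central extensions of $Z$ by $A$. These are cubical diagrams, whose centrality is defined by induction through categorical Galois theory~\cite{EGVdL}. The second is the cohomology group $\HH^{n+1}(Z,A)$ of connected components of the category of $n$-torsors of Duskin and Glenn~\cite{Duskin,Duskin-Torsors,Glenn}. These are simplicial resolutions equipped with a cocycle.

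Theorem~6.7 of~\cite{RVdL} provides an isomorphism between the two when the category has enough projectives and satisfies the \emph{commutator condition} (CC), which asks that higher centrality be detected by binary Huq commutators. Its proof first characterises centrality through product decompositions of $n$-fold equivalence relations. An alternating sum formula and an embedding of cycles into these relations then turn a central resolution into a torsor. The converse is a calculation with Huq commutators, and this is where (CC) enters. Projectives serve to replace an arbitrary extension by a simplicial one.

\subsection*{Centrality via d\'ecalage}
Galois theory attaches to each $n$-cubic extension $F$ a commutator $\lb F\rb^{n}$ which vanishes exactly when $F$ is central. We show that for the $n$-cube $\U\TT$ underlying a simplicial resolution $\TT$,
\[
\lb \U\TT\rb^{n}=\del_{n}\bigl(N_{n}\TT\cap[\TT_{n},\TT_{n}]\bigr),
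\]
where $N\TT$ is the Moore complex. Indeed, $\U\TT$ is a quotient of the cube of the d\'ecalage of $\TT$, and the degeneracies split that cube one direction after another.

When $\TT$ is $(n-1)$-coskeletal, $N_{n}\TT$ is a copy of the coefficient object $A$. The formula then says that $\U\TT$ is central if and only if $A$ embeds into the abelianisation of $\TT_{n}$. By the usual normalisation of cochains, this happens if and only if there is a normalised cochain $\TT_{n}\to A$ which is the identity on $A$. Such a cochain is the same thing as a torsor structure. So both implications between ``central'' and ``torsor'' come from the same formula, without higher equivalence relations or binary commutator calculations.

\subsection*{The main theorem}
It remains to replace any central extension by a simplicial one. This is done with a finite limit, which we analyse one factor at a time instead of testing it against projectives. The outcome is Theorem~\ref{Main-Theorem}: in \emph{every} semi-abelian category, for any object $Z$, any abelian object $A$ and any $n\geq 1$, there is an isomorphism of abelian groups
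\[
\HH^{n+1}(Z,A)\cong\Centr^{n}(Z,A),
\]
natural in $A$. This contains the theorem of~\cite{RVdL}. It also applies to loops, for which (CC) fails~\cite{RVdL-comm}.

\subsection*{Earlier work}
We keep the overall plan of~\cite{RVdL}: identify torsors with central resolutions, then compare resolutions with cubes by a right Kan extension. The proofs of these two steps are different, and no result of~\cite{RVdL} is used. What we take as known is the construction of the two sides of the isomorphism, as stated in Section~\ref{Section-Preliminaries}.

D\'ecalage goes back to Illusie~\cite{Illusie}, and it already occurs in~\cite{RVdL}, where it serves to define the embedding of cycles. The view of resolutions as higher extensions is due to Everaert, Goedecke and Van der Linden~\cite{EGoeVdL}. Lemma~\ref{Lemma-Split} is a form of the familiar fact that split central extensions are trivial~\cite{Janelidze-Kelly}. Lemmas~\ref{Lemma-Limits} and~\ref{Lemma-Normalisation} are standard simplicial techniques, proved here for completeness; for the Moore complex in the semi-abelian setting see~\cite{Bourn-Moore}. Commutators have long been described as boundaries in the Moore complex of a simplicial group, for instance in~\cite{Mutlu-Porter}. The relation between higher central extensions and derived functors is studied from other angles in~\cite{Peschke-VdL} and, recently, in~\cite{Afsa-VdL}.

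\subsection*{Structure of the text}
Section~\ref{Section-Preliminaries} fixes the definitions. The commutator formula is proved in Section~\ref{Section-Commutator}, and Section~\ref{Section-Torsors} deduces from it that torsors and central resolutions are the same. In Section~\ref{Section-Main} we pass to arbitrary central extensions and obtain the main theorem.

\section{Preliminaries}\label{Section-Preliminaries}
We collect what is needed about higher central extensions~\cite{EGVdL,Everaert} and torsors~\cite{Duskin-Torsors,Glenn}, together with two elementary lemmas.

\subsection{Semi-abelian categories}
Throughout, $\X$ is a \defn{semi-abelian} category: pointed, Barr-exact and protomodular, with binary sums~\cite{JMT,Borceux-Bourn}. In $\X$, regular epimorphisms are stable under pullback and composition, the Short Five Lemma holds, a morphism with zero kernel is a monomorphism, and the kernel and any section of a split epimorphism are jointly epimorphic.

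The \defn{abelian} objects, those carrying an internal abelian group structure, form a full reflective subcategory $\Ab(\X)$, which is an abelian category. The kernel of the unit $\eta_{X}\colon X\to\ab X$ is the commutator $[X,X]$. Morphisms into an abelian object may be added and subtracted, and precomposition is additive.

\begin{lemma}\label{Lemma-Limits}
Let $P$ be a finite poset, $Q\subseteq P$ a downward closed subset and $X\colon P^{\op}\to\X$ a diagram. The restriction $\lim_{P}X\to\lim_{Q}X$ is a composite of pullbacks of the morphisms $X_{p}\to\lim_{q<p}X_{q}$, one for each $p\in P\setminus Q$. More precisely, if $P\setminus Q=\{p\}$, then the square
\[
\xymatrix{\lim_{P}X \ar[r] \ar[d] & X_{p} \ar[d]\\
\lim_{Q}X \ar[r] & \lim_{q<p}X_{q}}
\]
is a pullback.
\end{lemma}
\begin{proof}
If $P\setminus Q=\{p\}$ then $p$ is maximal. A cone over $P$ is then a cone over $Q$ together with a morphism to $X_{p}$ compatible with the components at all $q<p$, so the square is a pullback. In general, adjoin the elements of $P\setminus Q$ to $Q$ one by one, each time choosing a minimal one among those that remain.
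\end{proof}

\subsection{Higher extensions}
We write $n=\{0,\dots,n-1\}$ and let $2^{n}$ be its poset of subsets. An \defn{$n$-cube} is a functor $F\colon(2^{n})^{\op}\to\X$. Its \defn{top object} is $F_{n}$, from which there are morphisms $f_{i}\colon F_{n}\to F_{n\setminus\{i\}}$ for $i\in n$. When $n\geq 1$ we also regard $F$ as a morphism of $(n-1)$-cubes $\dom F\to\cod F$, where
\[
(\dom F)_{I}=F_{I\cup\{n-1\}}\qquad\text{and}\qquad(\cod F)_{I}=F_{I}\qquad\text{for $I\subseteq n-1$.}
\]
The top component of this morphism is $f_{n-1}$.

The cube $F$ is an \defn{$n$-cubic extension} of $Z=F_{\emptyset}$ when
\[
l_{I}\colon F_{I}\to\lim_{J\subsetneq I}F_{J}
\]
is a regular epimorphism for every non-empty $I\subseteq n$. This agrees with the inductive definition of~\cite{EGVdL}, by~\cite[Section~1]{EGoeVdL}. If $F$ is an extension then so are $\dom F$, $\cod F$ and the pointwise kernel pair $\Eq(F)$ of $\dom F\to\cod F$~\cite[Section~3]{EGVdL}. The \defn{direction} of $F$ is the subobject
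\[
\D F=\Ker(l_{n})=\bigcap_{i\in n}\Ker(f_{i})\leq F_{n}.
\]

\subsection{Higher central extensions}
A $0$-cubic extension is \defn{central} when it is an abelian object. An $n$-cubic extension is \defn{central} when, as a morphism of $(n-1)$-cubic extensions, it is central in the sense of Galois theory~\cite{Janelidze-Kelly} relative to the central $(n-1)$-cubic extensions. The reflection of an $n$-cubic extension $F$ into the central ones divides $F_{n}$ by a normal subobject $\lb F\rb^{n}$ and changes nothing else. For an object $X$ we have $\lb X\rb^{0}=[X,X]$. We need only the following properties, for $n\geq1$. They belong to the construction of this tower of reflections in~\cite[Section~4]{EGVdL} and~\cite[Section~2]{Everaert}.
\begin{enumerate}
\item[(G1)] $\lb F\rb^{n}\leq\D F$, and $F$ is central if and only if $\lb F\rb^{n}=0$. Any morphism $F\to F'$ of $n$-cubic extensions maps $\lb F\rb^{n}$ into $\lb F'\rb^{n}$; this also holds for $n=0$.
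\item[(G2)] If $\pr_{0}$, $\pr_{1}\colon\Eq(f_{n-1})\to F_{n}$ are the kernel pair projections, then $\lb F\rb^{n}$ is the direct image
\[
\lb F\rb^{n}=\pr_{1}\bigl(\Ker(\pr_{0})\cap\lb\Eq(F)\rb^{n-1}\bigr).
\]
\item[(G3)] If $F$ is an $(n+1)$-cubic extension, then $f_{n}\bigl(\lb\dom F\rb^{n}\bigr)=\lb\cod F\rb^{n}$.
\end{enumerate}
Here (G2) is the formula which defines the reflection. Property (G3) is its strong Birkhoff property: the naturality square of the unit at an extension is a double extension, so it induces a regular epimorphism between the kernels of the units.

\subsection{The sets $\Centr^{n}(Z,A)$}\label{Subsection-Centr}
From now on we fix $n\geq 1$ and an object $Z$, and the letters $A$ and $B$ denote abelian objects. An \defn{$n$-fold central extension of $Z$ by $A$} is a pair $(F,k)$, where $F$ is a central $n$-cubic extension of $Z$ and $k\colon A\to F_{n}$ is a kernel of $l_{n}$. Given $a\colon A\to B$, an \defn{$a$-morphism} from $(F,k)$ to a central extension $(F',k')$ of $Z$ by $B$ is a morphism of cubes $\varphi\colon F\to F'$ with $\varphi_{\emptyset}=1_{Z}$ and $\varphi_{n}k=k'a$. The $1_{A}$-morphisms make the central extensions of $Z$ by $A$ into a category $\CExt^{n}(Z,A)$, and
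\[
\Centr^{n}(Z,A)=\pi_{0}\CExt^{n}(Z,A)
\]
is its (possibly large) set of connected components. In~\cite{RVdL} an extension comes with a choice of all its iterated kernels, forming a $3^{n}$-diagram. Kernels being unique up to unique isomorphism, this gives an equivalent category.

The dependence on $A$ is governed by the rule
\begin{equation}\label{Rule}
\Centr^{n}(Z,a)[F]=[F']\quad\text{whenever there is an $a$-morphism $F\to F'$.}
\end{equation}
In~\cite{RVdL} this map is defined by constructing one particular $a$-morphism out of each $F$. The resulting functor preserves finite products, and the group structure on $\Centr^{n}(Z,A)$ is the one induced by $+\colon A\times A\to A$. We assume none of this. That~\eqref{Rule} defines a product-preserving functor, which then necessarily agrees with that of~\cite{RVdL}, will be part of Theorem~\ref{Main-Theorem}.

\subsection{Simplicial resolutions}\label{Subsection-Resolutions}
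All simplicial objects are augmented. We regard a simplicial object $\TT$ as a contravariant functor on finite totally ordered sets, with $\TT(S)=\TT_{|S|-1}$. Restricting it to the subsets of $m$ and their inclusions gives an $m$-cube $\U_{m}\TT$, with top object $\TT_{m-1}$ and morphisms $f_{i}=\del_{i}$. We abbreviate $\U_{n}$ to $\U$.

For $m\geq0$, the object of \defn{$m$-cycles} is $\triangle(\TT,m)=\lim_{S\subsetneq m+1}\TT(S)$. When $m\geq 1$ it consists of the families $(x_{0},\dots,x_{m})$ in $\TT_{m-1}$ with $\del_{i}x_{j}=\del_{j-1}x_{i}$ for $i<j$. Let
\[
b_{m}\colon\TT_{m}\to\triangle(\TT,m)
\]
be the canonical morphism. We call $\TT$ a \defn{resolution} of $\TT_{-1}$ when all $b_{m}$ are regular epimorphisms, which amounts to all cubes $\U_{m}\TT$ being extensions. It is \defn{$(n-1)$-coskeletal} when $b_{m}$ is an isomorphism for all $m\geq n$.

For $m\geq1$ and $0\leq i\leq m$, leaving the subset $(m+1)\setminus\{i\}$ out of the limit $\triangle(\TT,m)$ gives the object of \defn{horns} $\Lambda^{i}(\TT,m)$. By Lemma~\ref{Lemma-Limits}, the canonical morphism
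\[
h^{i}_{m}\colon\TT_{m}\to\Lambda^{i}(\TT,m)
\]
is $b_{m}$ followed by a pullback of $b_{m-1}$. Hence $h^{i}_{m}$ is a regular epimorphism if $\TT$ is a resolution, and an isomorphism if $\TT$ is $(n-1)$-coskeletal and $m>n$.

\subsection{Normalised cochains}
The \defn{Moore complex} of $\TT$ is given by
\[
N_{m}\TT=\bigcap_{i<m}\Ker(\del_{i})=\Ker(h^{m}_{m})\leq\TT_{m}.
\]
A \defn{cochain} is a morphism $c\colon\TT_{m}\to B$ into an abelian object. It is \defn{normalised} when $c\sigma_{j}=0$ for all degeneracies $\sigma_{j}\colon\TT_{m-1}\to\TT_{m}$, and it is a \defn{cocycle} when $\delta c=\sum_{i=0}^{m+1}(-1)^{i}c\del_{i}$ is zero. If $c$ is normalised then so is $\delta c$: in $(\delta c)\sigma_{j}$ the terms $i=j$ and $i=j+1$ cancel, and the others vanish.

\begin{lemma}\label{Lemma-Normalisation}
For $m\geq 1$, every cochain $r\colon\TT_{m}\to B$ agrees on $N_{m}\TT$ with exactly one normalised cochain.
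\end{lemma}
\begin{proof}
Put $r_{m}=r$ and $r_{j}=r_{j+1}-r_{j+1}\sigma_{j}\del_{j}$ for $j=m-1$, \dots, $0$. All these cochains agree on $N_{m}\TT$. We have $r_{j}\sigma_{j}=0$, while $\sigma_{j}\del_{j}\sigma_{i}=\sigma_{i}\sigma_{j}\del_{j}$ for $i>j$. By descending induction, $r_{j}\sigma_{i}=0$ for all $i\geq j$. So $r_{0}$ is normalised.

For uniqueness, let $c$ be normalised and zero on $N_{m}\TT$. Write $M_{j}\leq\TT_{m}$ and $M'_{j}\leq\TT_{m-1}$ for the intersections of the kernels of $\del_{0}$, \dots, $\del_{j-1}$. For $j<m$, the simplicial identities show that $\del_{j}$ restricts to a morphism $M_{j}\to M'_{j}$, split by $\sigma_{j}$, with kernel $M_{j+1}$. Kernel and section are jointly epimorphic, so if $c$ vanishes on $M_{j+1}$ then it vanishes on $M_{j}$. As $M_{m}=N_{m}\TT$ and $M_{0}=\TT_{m}$, it follows that $c=0$.
\end{proof}

\subsection{Torsors and cohomology}\label{Subsection-Torsors}
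Let $\KK=\KK(Z,A,n)$ be the product of the Eilenberg--Mac\,Lane object $\KK(A,n)$ with the constant simplicial object $Z$, so that $\KK_{m}=Z$ for $m<n$ and $\KK_{n}=A\times Z$. It has two classical properties~\cite{May,Duskin}. First, if $\TT_{-1}=Z$, then the simplicial morphisms $\TT\to\KK$ over $Z$ correspond, via their component in degree $n$, to the normalised cocycles $c\colon\TT_{n}\to A$. Second, $\KK_{m}\to\Lambda^{i}(\KK,m)$ is an isomorphism for $m\neq n$, and it is the projection $A\times Z\to Z$ for $m=n$.

An \defn{$n$-torsor of $Z$ by $A$} is a simplicial object $\TT$ with a morphism $\TT\to\KK$ over $Z$ such that
\begin{enumerate}
\item[(T1)] each comparison $\TT_{m}\to\Lambda^{i}(\TT,m)\times_{\Lambda^{i}(\KK,m)}\KK_{m}$ is a regular epimorphism, and an isomorphism if $m\geq n$;
\item[(T2)] $\TT$ is $(n-1)$-coskeletal;
\item[(T3)] $\TT$ is a resolution of $Z$.
\end{enumerate}
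We denote it by $(\TT,c)$, where $c$ is the corresponding cocycle. For $m\neq n$ the comparison in (T1) is just $h^{i}_{m}$, so by~\ref{Subsection-Resolutions} the requirement follows from (T2) and (T3). In their presence, (T1) therefore reduces to
\begin{enumerate}
\item[(T1$'$)] $(c,h^{i}_{n})\colon\TT_{n}\to A\times\Lambda^{i}(\TT,n)$ is an isomorphism for $0\leq i\leq n$.
\end{enumerate}

Given $a\colon A\to B$ and a torsor $(\TT',c')$ of $Z$ by $B$, a simplicial morphism $\psi\colon\TT\to\TT'$ over $Z$ is \defn{$a$-equivariant} when $c'\psi_{n}=ac$. The $1_{A}$-equivariant morphisms form the category $\Tors^{n}(Z,A)$, and by definition
\[
\HH^{n+1}(Z,A)=\pi_{0}\Tors^{n}(Z,A).
\]
This is an additive functor $\Ab(\X)\to\Ab$ in the following way~\cite[Section~4]{Duskin-Torsors}, \cite{Glenn}. Each torsor $\TT$ has a universal $a$-equivariant morphism $\TT\to a_{*}\TT$, through which any other one factors by a morphism in $\Tors^{n}(Z,B)$, and $\HH^{n+1}(Z,a)$ sends $[\TT]$ to $[a_{*}\TT]$. In particular,
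\begin{equation}\label{Rule-Torsors}
\HH^{n+1}(Z,a)[\TT]=[\TT']\quad\text{whenever there is an $a$-equivariant $\TT\to\TT'$.}
\end{equation}

\section{The commutator of a simplicial resolution}\label{Section-Commutator}
We compute $\lb\U\TT\rb^{n}$ for any resolution $\TT$. The starting point is that for a split extension, the recursion (G2) becomes an intersection.

\begin{lemma}\label{Lemma-Split}
Let $F$ be an $m$-cubic extension, $m\geq1$. If $F\colon\dom F\to\cod F$ is a split epimorphism of $(m-1)$-cubes, then
\[
\lb F\rb^{m}=\Ker(f_{m-1})\cap\lb\dom F\rb^{m-1}.
\]
\end{lemma}
\begin{proof}
Write $M$ for the right hand side. By (G1), $\lb F\rb^{m}\leq\Ker(f_{m-1})$. The second projection $\Eq(F)\to\dom F$ maps $\lb\Eq(F)\rb^{m-1}$ into $\lb\dom F\rb^{m-1}$, so (G2) gives $\lb F\rb^{m}\leq M$.

Let $s$ be a section of $F$. The morphism $(sF,1)\colon\dom F\to\Eq(F)$ maps $\lb\dom F\rb^{m-1}$ into $\lb\Eq(F)\rb^{m-1}$, and it maps $\Ker(f_{m-1})$ into $\Ker(\pr_{0})$. Its composite with $\pr_{1}$ is the identity. Hence $M\leq\lb F\rb^{m}$ by (G2).
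\end{proof}

\begin{proposition}\label{Proposition-Formula}
For any simplicial resolution $\TT$,
\[
\lb\U\TT\rb^{n}=\del_{n}\bigl(N_{n}\TT\cap[\TT_{n},\TT_{n}]\bigr).
\]
\end{proposition}
\begin{proof}
For $0\leq j\leq n+1$, consider the $j$-cube
\[
C^{j}_{I}=\TT(I\cup\{j,\dots,n\}),\qquad I\subseteq j.
\]
Then $C^{n+1}=\U_{n+1}\TT$ and $C^{j}=\dom C^{j+1}$, so all these cubes are extensions with top object $\TT_{n}$. The top component of $C^{j+1}\colon C^{j}\to\cod C^{j+1}$ is $\del_{j}$. (The cube $C^{n}$ is the one underlying the d\'ecalage of $\TT$.)

Let $j<n$. The inclusion of $I\cup\{j+1,\dots,n\}$ into $I\cup\{j,\dots,n\}$ has an order-preserving retraction, which sends $j$ to $j+1$. These retractions are natural in $I\subseteq j$, so applying $\TT$ to them gives a section of $C^{j+1}$. By Lemma~\ref{Lemma-Split},
\[
\lb C^{j+1}\rb^{j+1}=\Ker(\del_{j})\cap\lb C^{j}\rb^{j}.
\]
Starting from $\lb C^{0}\rb^{0}=[\TT_{n},\TT_{n}]$ we find $\lb C^{n}\rb^{n}=N_{n}\TT\cap[\TT_{n},\TT_{n}]$. Now apply (G3) to $C^{n+1}$, whose domain is $C^{n}$ and whose codomain is $\U\TT$.
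\end{proof}

\section{Torsors are central resolutions}\label{Section-Torsors}
We show that being a torsor and being central are both expressed by the existence of one and the same normalised cochain.

\subsection{Cycles with a single non-zero face}\label{Subsection-e}
Let $\TT$ be an $(n-1)$-coskeletal resolution of $Z$, and let $d\colon D\to\TT_{n-1}$ be a kernel of $b_{n-1}$, so that $D$ is the direction of $\U\TT$. Since $\TT_{n}\cong\triangle(\TT,n)$, for each $0\leq i\leq n$ there is a unique $e_{i}\colon D\to\TT_{n}$ with
\[
\del_{i}e_{i}=d\qquad\text{and}\qquad\del_{j}e_{i}=0\quad\text{for $j\neq i$.}
\]
If all faces of an $n$-cycle except the $i$-th are zero, then the remaining face lies in $D$. So $e_{i}$ is a kernel of $h^{i}_{n}$. In particular $e_{n}$ represents the subobject $N_{n}\TT$, and $\del_{n}$ restricts to a monomorphism on $N_{n}\TT$.

\begin{lemma}\label{Lemma-Torsor}
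In the situation of~\ref{Subsection-e}, every normalised cochain $c\colon\TT_{n}\to A$ is a cocycle. The pair $(\TT,c)$ is an $n$-torsor if and only if $ce_{n}\colon D\to A$ is an isomorphism.
\end{lemma}
\begin{proof}
As $h^{n+1}_{n+1}$ is an isomorphism, $N_{n+1}\TT=0$. The normalised cochain $\delta c$ is therefore zero by Lemma~\ref{Lemma-Normalisation}.

The morphism $h^{i}_{n}$ is a regular epimorphism with kernel $e_{i}$. By the Short Five Lemma, (T1$'$) holds if and only if every $ce_{i}$ is an isomorphism. It now suffices to see that $ce_{i}=\pm ce_{n}$ for $i<n$. Put $x_{i}=e_{n}$, $x_{n+1}=e_{i}$ and $x_{j}=0$ for the other $j\leq n$. For $j<l$, both $\del_{j}x_{l}$ and $\del_{l-1}x_{j}$ are equal to $d$ if $(j,l)=(i,n+1)$, and both are zero otherwise. So the $x_{j}$ define a morphism $x\colon D\to\triangle(\TT,n+1)\cong\TT_{n+1}$, and
\[
0=(\delta c)x=(-1)^{i}ce_{n}+(-1)^{n+1}ce_{i}.\qedhere
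\]
\end{proof}

\begin{proposition}\label{Proposition-Central}
In the situation of~\ref{Subsection-e}, suppose that $D$ is abelian. Then $\U\TT$ is central if and only if there is a normalised cochain $c\colon\TT_{n}\to D$ with $ce_{n}=1_{D}$. Such a cochain is unique.
\end{proposition}
\begin{proof}
Write $\eta\colon\TT_{n}\to\ab\TT_{n}$ for the unit. Since $\del_{n}$ is a monomorphism on $N_{n}\TT$, Proposition~\ref{Proposition-Formula} shows that $\U\TT$ is central if and only if $N_{n}\TT\cap[\TT_{n},\TT_{n}]=0$. This says that $\eta e_{n}\colon D\to\ab\TT_{n}$ is a monomorphism.

If $c$ exists, then it factors through $\eta$, and so $\eta e_{n}$ is a split monomorphism.

Conversely, suppose that $\eta e_{n}$ is a monomorphism. It is then the kernel of its cokernel $q$ in the abelian category $\Ab(\X)$. By Lemma~\ref{Lemma-Normalisation} there is a normalised cochain $p\colon\TT_{n}\to\ab\TT_{n}$ with $pe_{n}=\eta e_{n}$. The cochain $qp$ is normalised and vanishes on $N_{n}\TT$, so $qp=0$ by the same lemma. Hence $p=\eta e_{n}c$ for some $c\colon\TT_{n}\to D$. Cancelling the monomorphism $\eta e_{n}$, we see that $c$ is normalised and that $ce_{n}=1_{D}$. Uniqueness is again Lemma~\ref{Lemma-Normalisation}.
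\end{proof}

\subsection{Central resolutions}
A \defn{central resolution of $Z$ by $A$} is a pair $(\TT,k)$, where $\TT$ is an $(n-1)$-coskeletal resolution of $Z$ and $(\U\TT,k)$ is an $n$-fold central extension of $Z$ by $A$. An \defn{$a$-morphism} of central resolutions is a simplicial morphism $\psi$ such that $\U\psi$ is an $a$-morphism. The $1_{A}$-morphisms form a category $\CRes^{n}(Z,A)$.

\begin{theorem}\label{Theorem-Torsors}
The assignment $(\TT,c)\mapsto(\TT,d(ce_{n})^{-1})$ is an isomorphism of categories $\Tors^{n}(Z,A)\cong\CRes^{n}(Z,A)$. For every $a\colon A\to B$, it identifies the $a$-equivariant morphisms with the $a$-morphisms.
\end{theorem}
\begin{proof}
Let $(\TT,c)$ be a torsor. By Lemma~\ref{Lemma-Torsor} we may form $k=d(ce_{n})^{-1}$. This is the unique kernel $A\to\TT_{n-1}$ of $b_{n-1}$ which, when taken as $d$ in~\ref{Subsection-e}, gives $ce_{n}=1_{A}$. So $\U\TT$ is central by Proposition~\ref{Proposition-Central}. Conversely, given a central resolution $(\TT,k)$, take $d=k$. Proposition~\ref{Proposition-Central} yields a unique normalised $c$ with $ce_{n}=1_{A}$, and $(\TT,c)$ is a torsor by Lemma~\ref{Lemma-Torsor}. Thus we have a bijection on objects.

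Let $\psi\colon\TT\to\TT'$ be a simplicial morphism over $Z$ from a torsor by $A$ to a torsor by $B$, and take $d=k$ and $d'=k'$. There is a unique $v\colon A\to B$ with $\psi_{n-1}k=k'v$. Comparing faces gives $\psi_{n}e_{n}=e'_{n}v$. The cochains $c'\psi_{n}$ and $ac$ are normalised, and their composites with $e_{n}$ are $v$ and $a$. By Lemma~\ref{Lemma-Normalisation}, $c'\psi_{n}=ac$ if and only if $v=a$.
\end{proof}

\section{The classification of higher central extensions}\label{Section-Main}
We connect each central extension to a central resolution, by means of the Kan extension introduced for this purpose in~\cite[Section~6]{RVdL}. The main theorem then follows by taking connected components.

\subsection{The right adjoint of $\U$}
For a finite totally ordered set $S$, let $P(S)$ be the finite poset of order-preserving maps $\alpha\colon I\to S$ with $I\subseteq n$, ordered by restriction. The functor $\U$ from simplicial objects to $n$-cubes is a restriction functor. By the pointwise formula for right Kan extensions, it has a right adjoint $\R$ given by
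\[
(\R F)(S)=\lim_{(\alpha\colon I\to S)\in P(S)}F_{I}.
\]
The component $u_{I}\colon(\R F)(I)\to F_{I}$ of the counit $u\colon\U\R F\to F$ is the projection indexed by $1_{I}$. As $P(\emptyset)$ has one element, $(\R F)_{-1}=F_{\emptyset}$ and $u_{\emptyset}$ is the identity.

\begin{lemma}\label{Lemma-R}
If $F$ is an $n$-cubic extension of $Z$, then $\R F$ is an $(n-1)$-coskeletal resolution of $Z$, and $u_{n}$ restricts to an isomorphism $\D\U\R F\cong\D F$.
\end{lemma}
\begin{proof}
Let $m\geq0$ and $S=m+1$. For $S'\subseteq S$, the poset $P(S')$ consists of those $\alpha\in P(S)$ whose image lies in $S'$. A cone over the objects $(\R F)(S')$ with $S'\subsetneq S$ is therefore the same as a compatible family indexed by the non-surjective $\alpha\in P(S)$. In other words, $\triangle(\R F,m)$ is the limit over the downward closed set of non-surjective maps, and $b_{m}$ is the restriction to it.

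The elements below $\alpha\colon I\to S$ are its restrictions to the proper subsets of $I$. So by Lemma~\ref{Lemma-Limits}, $b_{m}$ is a composite of pullbacks of the morphisms $l_{I}$ of $F$, one for each order-preserving surjection $I\to S$ with $I\subseteq n$. These $I$ are non-empty, so $b_{m}$ is a regular epimorphism. If $m\geq n$ there are no such surjections, and $b_{m}$ is an isomorphism. If $m=n-1$ the only one is $1_{n}$, so that
\[
\xymatrix{(\R F)_{n-1} \ar[r]^-{u_{n}} \ar[d]_-{b_{n-1}} & F_{n} \ar[d]^-{l_{n}}\\
\triangle(\R F,n-1) \ar[r] & \lim_{J\subsetneq n}F_{J}}
\]
is a pullback. Hence $u_{n}$ induces an isomorphism between the kernels of the vertical morphisms, which are the two directions.
\end{proof}

\begin{proposition}\label{Proposition-Adjunction}
The adjunction $\U\dashv\R$ induces an adjunction
\[
\xymatrix@C=4em{\CRes^{n}(Z,A) \ar@<1ex>[r]^-{\U} \ar@{}[r]|-{\perp} & \CExt^{n}(Z,A). \ar@<1ex>[l]^-{\R}}
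\]
Moreover, $\R$ sends $a$-morphisms to $a$-morphisms, for every $a\colon A\to B$.
\end{proposition}
\begin{proof}
Let $(F,k)$ be a central extension of $Z$ by $A$. By Lemma~\ref{Lemma-R} there is a unique kernel $\bar{k}\colon A\to(\R F)_{n-1}$ of $b_{n-1}$ with $u_{n}\bar{k}=k$. By (G1), the commutator $\lb\U\R F\rb^{n}$ lies in $\D\U\R F$, on which $u_{n}$ is a monomorphism, and $u_{n}$ maps it into $\lb F\rb^{n}=0$. So it is zero, and $(\R F,\bar{k})$ is a central resolution.

The counit $u$ is the identity on $Z$ and a monomorphism on directions. Hence a simplicial morphism $\psi$ from a central resolution to $\R F$ is an $a$-morphism if and only if its transpose $u\circ\U\psi$ is one. For $a=1_{A}$ this gives the adjunction. The last claim follows because the transpose of $\R\varphi$ is $\varphi\circ u$.
\end{proof}

\begin{theorem}\label{Main-Theorem}
Let $Z$ be an object of a semi-abelian category $\X$ and $n\geq1$. The rule~\eqref{Rule} determines a functor $\Centr^{n}(Z,-)\colon\Ab(\X)\to\Set$ which preserves finite products, so that its values are abelian groups. Sending a torsor to its underlying $n$-cube gives an isomorphism of abelian groups
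\[
\HH^{n+1}(Z,A)\cong\Centr^{n}(Z,A),
\]
natural in the abelian object $A$.
\end{theorem}
\begin{proof}
We identify torsors with central resolutions by Theorem~\ref{Theorem-Torsors}. The unit and counit of an adjunction connect each object to its image under the composite functors. So Proposition~\ref{Proposition-Adjunction} gives a bijection
\[
\Phi_{A}\colon\HH^{n+1}(Z,A)\to\Centr^{n}(Z,A)\colon[\TT]\mapsto[\U\TT]
\]
with inverse $[F]\mapsto[\R F]$.

Let $a\colon A\to B$. If $\varphi\colon F\to F'$ is an $a$-morphism, then $\R\varphi$ is $a$-equivariant, and $\HH^{n+1}(Z,a)[\R F]=[\R F']$ by~\eqref{Rule-Torsors}. Thus the map
\[
\Phi_{B}\circ\HH^{n+1}(Z,a)\circ\Phi_{A}^{-1}\colon\Centr^{n}(Z,A)\to\Centr^{n}(Z,B)
\]
satisfies~\eqref{Rule}. It is the only map which does, since every class has a representative $\U\TT$, and $\U\TT\to\U(a_{*}\TT)$ is an $a$-morphism. Hence~\eqref{Rule} defines a functor, and $\Phi$ is a natural bijection.

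Being additive, $\HH^{n+1}(Z,-)$ preserves finite products, and its addition is induced by $+\colon A\times A\to A$. So $\Centr^{n}(Z,-)$ preserves finite products as well. Its addition is by definition induced by $+$, and naturality makes each $\Phi_{A}$ a group isomorphism.
\end{proof}

\begin{remark}
When $\X$ is monadic over $\Set$, Duskin's interpretation theorem~\cite[Theorem~5.2]{Duskin-Torsors} identifies $\HH^{n+1}(Z,A)$ with the Barr--Beck cohomology group $\HH^{n}\hom(\mathbb{G}Z,A)$, where $\mathbb{G}Z$ is the resolution of $Z$ given by the induced comonad. By Theorem~\ref{Main-Theorem}, this group classifies the $n$-fold central extensions of $Z$ by $A$ in every semi-abelian variety, whether or not (CC) holds in it.
\end{remark}

\end{document}
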